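# Faster approximation schemes for fault-tolerant distributed storage, for all failure probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given independent bits $X_1,\dots,X_n$ and a threshold $\theta$, the storage allocation problem asks for $w\ge0$ with $\|w\|_1\le1$ maximizing $\Pr[w\cdot X\ge\theta]$. Daskalakis, De, Diakonikolas, Moitra and Servedio gave a randomized additive approximation in time $\mathrm{poly}(n)2^{\mathrm{poly}(1/\varepsilon)}$, assuming that the probabilities are bounded away from zero. We remove this assumption and obtain a deterministic $(1-\varepsilon)$-approximation whose dependence on $\varepsilon$ is $2^{\tilde O(1/\varepsilon)}$. The dependence drops to $2^{(1/\varepsilon)^{o(1)}}$ if either the threshold or the probabilities are bounded away from $0$ and $1$. We also prove that computing the optimal value exactly is #P-hard.

## 1. Introduction

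An instance consists of rationals $1\ge p_1\ge\dots\ge p_n\ge0$ and $0<\theta<1$. Node $i$ is *alive* ($X_i=1$) with probability $p_i$, independently of the others. A vector $w\ge0$ is *feasible* if $\|w\|_1\le1$. Put
$$\mathrm{Obj}(w)=\Pr[w\cdot X\ge\theta],\qquad \mathrm{opt}=\max_{w\text{ feasible}}\mathrm{Obj}(w).$$
Let $L$ be the bit length of the input.

### Previous results

The best approximation scheme we know of is that of Daskalakis et al. [1]. Let $\gamma_0=\min_i\min(p_i,1-p_i)$. Their randomized algorithm finds a feasible $w$ with $\mathrm{Obj}(w)\ge\mathrm{opt}-\varepsilon$ in time $\mathrm{poly}(L)\,2^{\mathrm{poly}(1/\varepsilon,1/\gamma_0)}$. It gives no polynomial bound when the $p_i$ may be arbitrarily small. Even for constant $\gamma_0$, the exponent is at least of order $\varepsilon^{-4}$. They also conjectured that the exact problem is #P-hard.

Symmetric and asymptotically optimal allocations are studied in [2, 3]. De [4] applied related methods to stochastic knapsack. Recent extremal results determine optimal allocations in some ranges of a different model, where a uniformly random set of fixed size survives [5]. None of these gives an approximation scheme for the present problem.

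### New results

Logarithms are natural. Define
$$\gamma=\max\{\min(\theta,1-\theta),\ \gamma_0\},\qquad \ell=\log\frac1{\varepsilon\gamma},\qquad \lambda=\log\frac\ell\gamma .$$

**Theorem 1.** There is a deterministic algorithm that, for every instance and every $\varepsilon\in(0,1/10)$, outputs a feasible $w$ with $\mathrm{Obj}(w)\ge(1-\varepsilon)\,\mathrm{opt}$. Its running time is at most $\mathrm{poly}(L)\,2^T$ for each of the following values of $T$:

- **(a)** $T=\varepsilon^{-1}\log^{O(1)}(1/\varepsilon)$;
- **(b)** $T=\exp\big(O(\sqrt{\ell\lambda})\big)$.

All implied constants are absolute.

Part (a) is an efficient polynomial-time approximation scheme with no assumption on the instance. Part (b) gives $T=(1/\varepsilon)^{o(1)}$ whenever $\gamma\ge\varepsilon^{o(1)}$. For constant $\gamma$ it gives
$$T=\exp\Big(O\big(\sqrt{\log(1/\varepsilon)\log\log(1/\varepsilon)}\big)\Big).$$
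This covers the constant-bounded distributions of [1] with any threshold. It also covers any fixed threshold with arbitrary probabilities. Neither the budget nor the threshold is relaxed.

**Theorem 2.** Computing $\mathrm{opt}$ exactly is #P-hard under polynomial-time Turing reductions, even when $\theta$ and all $p_i$ lie in $[1/2,2/3]$.

This proves the conjecture of [1] for the optimal value. We do not prove hardness of finding an optimal vector. Whether a fully polynomial scheme exists remains open.

### Methods and credit

For (a), we merge weight levels until only $\tilde O(1/\varepsilon)$ parameters remain. For (b), we generate most weights from a few real numbers, show that few very unreliable nodes are needed, and run a dynamic program over distributions.

Several ingredients adapt known ideas.

- Matching the mean and variance of a tail comes from [1]. The Kolmogorov–Rogozin inequality was used in a similar setting in [4].
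- Lemma 4 adapts Frankl's argument for the Erdős matching problem [6].
- Lemma 6 uses Halász's method [7].
- Lemma 8 is an approximate form of the cube argument of Tao and Vu [8].
- Lemma 9 begins with an $\ell_1$ version of the critical index [9].
- Lemma 10 combines dissociated sets, as in [10], with the Fourier approach to covers in [11].

## 2. Preliminaries

We may assume that $\varepsilon$ is below a small absolute constant. Put $Y_i=X_i-\theta$, $v_i=p_i(1-p_i)$ and $v(G)=\sum_{i\in G}v_i$. For nonzero $w\ge0$ define
$$F(w)=\Pr[w\cdot Y\ge0]=\mathrm{Obj}(w/\|w\|_1).$$
It suffices to maximize $F$, which has no budget constraint, and normalize at the end. A change to $w$ *loses at most $\delta$* if it decreases $F$ by at most $\delta$.

If $p_i\ge p_j$ and $w_i<w_j$, swapping the two weights loses nothing, because $p_i(1-p_j)\ge p_j(1-p_i)$. So there is a *sorted optimum*, with $1=w_1\ge\dots\ge w_n\ge0$. Our modifications keep $w_1=1$, so they never produce the zero vector.

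Write
$$Q(Z,\rho)=\sup_t\Pr[t\le Z\le t+\rho],\qquad d_K(Z,Z')=\sup_t\big|\Pr[Z\ge t]-\Pr[Z'\ge t]\big|.$$
Adding an independent summand increases neither quantity. Also $Q(Z,x)\le(1+x/\rho)Q(Z,\rho)$. Hence, if $Z$ is independent of the pair $(U,U')$,
$$d_K(Z+U,Z+U')\le\big(1+\mathbb E|U-U'|/\rho\big)\,Q(Z,\rho).\tag{1}$$
The *$M$-quantization* of $Z$ is its $i/M$-quantile for a uniformly random $i\in[M]$. It is within $1/M$ of $Z$ in $d_K$.

We use the bound $|\mathbb E e^{\mathrm itX_i}|\le e^{-v_i(1-\cos t)}$ and four classical inequalities (see [12, 13]).

- **Esseen.** $Q(Z,\rho)=O\big(\rho\int_{|t|\le1/\rho}|\mathbb Ee^{\mathrm itZ}|\,dt\big)$.
- **Kolmogorov–Rogozin.** If $w_i\ge\rho>0$ on $G$, then $Q(\sum_{i\in G}w_iY_i,\rho)=O(v(G)^{-1/2})$.
- **Berry–Esseen.** If $w\cdot Y$ has standard deviation $\sigma>0$, it is within $O(\|w\|_\infty/\sigma)$ in $d_K$ of the normal law with the same mean and variance.
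- **Hoeffding.** Each one-sided deviation of $w\cdot Y$ from its mean by at least $t$ has probability at most $\exp(-2t^2/\|w\|_2^2)$.

We also use the generator of Gopalan, Kane and Meka [14, Corollary 1.3]. It is an explicit map $\{0,1\}^r\to[M]^k$ with
$$r=O\big(\log(Mk/\varepsilon)(\log\log(Mk/\varepsilon))^2\big).$$
For all functions $f_j:[M]\to\mathbb R$ and all $t$, the probability of $\sum_jf_j(x_j)\ge t$ under the generator is within $\varepsilon$ of its probability under the uniform distribution.

**Lemma 3.** Given $H$ rational affine functions on $\mathbb R^q$, one can list at most $(H+2q)^q$ points of $[0,1]^q$ with the following property. For each $z\in[0,1]^q$, some listed $z'$ satisfies $f(z')\ge0$ for every given $f$ with $f(z)\ge0$. The time is $(H+2q)^q$ times a polynomial in the input length.

*Proof.* The inequalities $f\ge0$ satisfied by $z$ cut out a nonempty polytope in the cube. Any vertex of it can serve as $z'$. So list all points of the cube that are the unique intersection of $q$ hyperplanes, chosen among the zero sets of the functions and the facets of the cube. ∎

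## 3. Two reductions

### Additive error suffices

**Lemma 4.** Let $k=\lfloor1/\theta\rfloor$. Call *replication* the allocation that puts weight $\theta$ on each of the first $\min(n,k)$ nodes. If $n\le k$ or $p_{k+1}\le1/(2k+2)$, replication is optimal. Otherwise $\mathrm{opt}>1/5$.

*Proof.* Replication is clearly optimal if $n\le k$ or $p_1=1$. If $p_{k+1}>1/(2k+2)$, it succeeds with probability at least $1-e^{-k/(2k+2)}>1/5$.

In the remaining case, scale a sorted optimum so that the threshold is $1$ and the total weight is $1/\theta<k+1$. Let $R=\sum_{i>k+1}w_iX_i$ and $W=\sum_{i>k+1}w_i$. For $1\le i\le k+1$ put $d_i=1-w_i$ and $f_i=\Pr[R\ge d_i]$. Put $f_0=\Pr[R\ge1]$. Then $W<\sum_i d_i\le k+1$, and
$$f_0\le\mathbb E[R\,\mathbf 1_{R\ge1}]=\sum_{i>k+1}w_ip_i\Pr[R-w_iX_i\ge1-w_i]\le(k+1)p_{k+1}f_{k+1}.\tag{2}$$

Independently give each node $i>k+1$ at most one of $t=2k+2$ colours, each with probability $p_i$. The weight of each colour class is distributed as $R$. Let $n_i$ be the number of classes of weight at least $d_i$, so $n_1\ge\dots\ge n_{k+1}$.

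If $n_i\ge k+2-i$ for every $i$, we could greedily choose distinct classes of weights at least $d_{k+1},\dots,d_1$. This contradicts $W<\sum_i d_i$. So $n_j\le a:=k+1-j$ for some $j$, and
$$\sum_{i=1}^k(t-n_i)\ge a(t-a)\ge(k+2)n_{k+1}.$$
Taking expectations gives
$$\sum_{i=1}^k(1-f_i)\ge(k+2)f_{k+1}.\tag{3}$$

Let $o_i=p_i/(1-p_i)$. Replication succeeds whenever at least two of the first $k+1$ nodes are alive. Therefore the optimum exceeds its value by at most
$$\prod_{i=1}^{k+1}(1-p_i)\cdot\Big(f_0+o_{k+1}f_{k+1}-\sum_{i=1}^ko_i(1-f_i)\Big).$$
This is nonpositive by (2), (3) and $o_i\ge o_{k+1}\ge p_{k+1}$. ∎

For Theorem 1 it now suffices to achieve additive error $O(\varepsilon)$ within each time bound. We then rescale $\varepsilon$ by a constant, run the two algorithms in parallel, and use whichever finishes first.

### A short list of tails

Let $m$ be the least index with $v([m])\ge\varepsilon^{-4}$, or $m=n$ if there is none. Call $[m]$ the *head* and the other nodes the *tail*. The head may have many nodes, but $v([m])\le2\varepsilon^{-4}$.

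**Lemma 5.** In polynomial time one can compute a list $\mathcal U$ of vectors in $\{0,\dots,n\}^n$, supported on the tail, with the following property. Some $w$ with $F(w)\ge\mathrm{opt}-O(\varepsilon)$ has $1=w_1\ge\dots\ge w_m\ge0$ and has tail $su$, where $u\in\mathcal U$ and $s\in[0,1]$.

*Proof.* Give $u$ the signature
$$\Big(\sum_i\lfloor u_i(p_i-\theta)\rfloor,\ \sum_i\lfloor u_i^2v_i\rfloor\Big).$$
There are $O(n^5)$ signatures. Dynamic programming over the coordinates finds one representative of each attainable signature. These form $\mathcal U$.

Take a sorted optimum $w$. If $m=n$ or $w_m=0$, use $s=0$. Otherwise put $\rho=w_m$ and $s=\rho/n$. By Kolmogorov–Rogozin, the head sum $Z$ satisfies $Q(Z,\rho)=O(\varepsilon^2)$. Round the tail down to $su'$, where $u_i'=\lfloor w_i/s\rfloor$. This changes the sum by at most $\rho$, so it loses $O(\varepsilon^2)$ by (1).

Let $u\in\mathcal U$ have the signature of $u'$, and put $U=su\cdot Y$ and $U'=su'\cdot Y$. Their means differ by at most $sn=\rho$. Their variances differ by at most $s^2n\le\rho^2$, so their standard deviations differ by at most $\rho$.

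If $U'$ has standard deviation at most $\rho/\varepsilon$, then $\mathbb E|U-U'|=O(\rho/\varepsilon)$, and replacing $u'$ by $u$ loses $O(\varepsilon)$ by (1). Otherwise, Berry–Esseen puts $U$ and $U'$ within $O(\varepsilon)$ of two normal laws, which are themselves $O(\varepsilon)$ apart. ∎

For $u\in\mathcal U$, the variable $u\cdot Y$ takes at most $n^2+1$ values. Its law is computable exactly in polynomial time.

## 4. All instances: proof of Theorem 1(a)

**Lemma 6.** Let $G_1,\dots,G_h$ be disjoint sets with $v(G_j)\ge v>0$. Let $a_1,\dots,a_h$ be pairwise at least $\Delta>0$ apart. Then $Z=\sum_ja_j\sum_{i\in G_j}Y_i$ satisfies
$$Q(Z,\Delta\sqrt{hv})=O(1/h+e^{-hv/2}).$$

*Proof.* Scale so that $\Delta=1$. Put $V=hv$; we may assume $V\ge2$. Let $\psi(t)=h^{-1}\sum_j(1-\cos a_jt)$. Then $|\mathbb Ee^{\mathrm itZ}|\le e^{-V\psi(t)}$. The function $\sqrt\psi$ is subadditive, since $2(1-\cos x)=|1-e^{\mathrm ix}|^2$.

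By the separation of the $a_j$,
$$\int_{\mathbb R}\Big|\frac1h\sum_je^{\mathrm ia_jt}\Big|^2e^{-t^2/2}\,dt=\frac{\sqrt{2\pi}}{h^2}\sum_{j,j'}e^{-(a_j-a_{j'})^2/2}=O(1/h).$$
So $\Omega=\{|t|\le1:\psi(t)\le1/2\}$ has measure $O(1/h)$.

Let $T_x=\{|t|\le V^{-1/2}:V\psi(t)\le x\}$. For $1\le x\le V/2$, every sum of $\lfloor\sqrt{V/(2x)}\rfloor$ elements of $T_x$ lies in $\Omega$. Nonempty compact subsets of the line satisfy $|A+A'|\ge|A|+|A'|$, so $\sqrt V|T_x|=O(\sqrt x/h)$. For $x<1$ use $T_x\subseteq T_1$, and for $x>V/2$ use $\sqrt V|T_x|\le2$. Esseen's inequality now gives
$$Q(Z,\sqrt V)=O\Big(\int_0^\infty e^{-x}\sqrt V|T_x|\,dx\Big)=O(1/h+e^{-V/2}).\qquad∎$$

Put $D=\lceil\varepsilon^{-1}\log^4(1/\varepsilon)\rceil$.

**Lemma 7.** In Lemma 5, we may also require that the head weights take at most $D$ distinct values.

*Proof.* Suppose they take $k>D$ values. Their level sets are intervals, which we call *blocks*. A block is *eligible* if it is neither first nor last, its $p_i$ are all $\ge\theta$ or all $<\theta$, and they are all $\le1/2$ or all $>1/2$. At least $k-4$ blocks are eligible.

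A block $G$ is *light* if $v(G)\le\beta:=C_0\log^2k/k$, where $C_0$ is a large absolute constant. We will merge blocks into their neighbours, losing $O(\log^4k/k^2)$ per value removed. Write $S=w\cdot Y$.

*Case 1: at least $k/3$ eligible blocks are light.* At least $k/6$ of them lie on the same side of $1/2$.

Suppose first that their $p_i$ are at most $1/2$. For such a block $G$ we have $\sum_{i\in G}p_i\le2\beta$. Consider lowering its value $a$ to the next value $a^-$. This decreases $S$ by at most $a-a^-$ times the number of alive nodes in $G$. Thus a success is lost only if at least two nodes of $G$ are alive, or one is alive and $0\le S<a-a^-$. For $i\in G$, flipping $X_i$ shows that
$$\Pr[X_i=1,\ 0\le S<a-a^-]\le2p_i\Pr[-a\le S<-a^-].$$
The loss is therefore at most $4\beta^2+4\beta\Pr[-a\le S<-a^-]$. The intervals $[-a,-a^-)$ are disjoint for different blocks. So some block can be merged with loss $O(\beta^2+\beta/k)=O(\log^4k/k^2)$.

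If the $p_i$ exceed $1/2$, raise $a$ to the preceding value $a^+$ instead. This decreases $S$ by at most $a^+-a$ times the number of dead nodes in $G$. The same argument applies, with $1-p_i$ in place of $p_i$ and the disjoint intervals $[a,a^+)$.

*Case 2: otherwise.* At least $k/2$ eligible blocks have variance in $(\beta,2k^4]$. This range is covered by $O(\log k)$ dyadic intervals. So we can choose $2h$ pairwise nonadjacent eligible blocks, with $h\ge ck/\log k$, that lie on the same side of $\theta$ and have variances in $[v,2v]$ for some $v\ge\beta$. The constant $c>0$ does not depend on $C_0\ge1$. Choose $C_0$ so that $hv\ge2\log k$.

If their $p_i$ are at least $\theta$, the *target* of each block is the next larger value. Otherwise it is the next smaller value. Move to their targets the $h$ blocks that are closest to their targets, and let $\Delta$ be the largest distance moved.

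The resulting change $\Xi$ in $S$ has $\mathbb E\Xi\ge0$ and $\operatorname{Var}\Xi\le2hv\Delta^2$. The values of the other $h$ chosen blocks are pairwise at least $\Delta$ apart. Their contribution $Z$ to $S$ is independent of $(S-Z,\Xi)$. By (1) and Lemma 6,
$$\Pr[S+\Xi\ge0]\ge\Pr[S+\Xi-\mathbb E\Xi\ge0]\ge\Pr[S\ge0]-O(1/h).$$
We removed $h$ values, at a loss of $O(1/h^2)=O(\log^2k/k^2)$ each.

Both operations preserve $w_1$, the order of the head weights, and the tail. Each removes at most $k/2$ values. Repeating until at most $D$ values remain loses in total
$$O\Big(\sum_{j\ge D/2}\frac{\log^4j}{j^2}\Big)=O\Big(\frac{\log^4D}{D}\Big)=O(\varepsilon).\qquad∎$$

**Restricting the block boundaries.** Greedily partition the head into intervals called *cells*, with $\{1\}$ as one cell. Each cell is either a singleton, or has variance at most $\varepsilon/D$ and all its $p_i$ on one side of $1/2$. This needs only $O(D\varepsilon^{-5})$ cells.

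The vector of Lemma 7 is nonconstant on at most $D$ cells. In each such cell, replace all weights by their minimum if $p_i\le1/2$, and by their maximum otherwise. The sum $w\cdot Y$ can decrease only if some node in these cells is alive in the first case, or dead in the second. This has probability at most $2\varepsilon$.

So we may assume that the blocks are unions of cells. There are $2^{O(D\log(1/\varepsilon))}$ partitions of the head into at most $D$ such intervals.

**The algorithm.** Enumerate these partitions $G_1,\dots,G_k$ and all $u\in\mathcal U$. Compute the laws of the independent variables $Z_j=\sum_{i\in G_j}Y_i$ and $Z_0=u\cdot Y$. It remains to maximize
$$\Pr\Big[Z_1+\sum_{j=2}^ka_jZ_j+sZ_0\ge0\Big]\quad\text{over }(a_2,\dots,a_k,s)\in[0,1]^k.$$

Replace each $Z_j$ by its $M$-quantization, where $M$ is the least power of two exceeding $(D+1)/\varepsilon$. Then apply the generator of [14] on $[M]^{k+1}$. Each seed gives an affine function of the parameters, and there are $H=2^{\log^{O(1)}(1/\varepsilon)}$ seeds. At every parameter vector, the fraction of these functions that are nonnegative is within $2\varepsilon$ of the true probability.

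The list from Lemma 3 contains a maximizer of this fraction. Output the candidate with the largest fraction over all partitions and all $u$. Its value is at least $\mathrm{opt}-O(\varepsilon)$, and the time is $\mathrm{poly}(L)\,2^{D\log^{O(1)}(1/\varepsilon)}$. This proves Theorem 1(a). ∎

## 5. The subexponential bound: proof of Theorem 1(b)

Put
$$\Lambda=e^{\sqrt{\ell\lambda}},\qquad B=\lceil2\ell/\gamma^2\rceil,\qquad N=\lceil8\varepsilon^{-4}/\gamma\rceil,\qquad K=\lceil(2/\gamma)\log(N/\varepsilon)\rceil.$$
Since $1\le\lambda\le2\ell$, we have
$$\log N=O(\ell),\qquad \ell,B,K\le e^{O(\lambda)}\le\Lambda^{O(1)},\qquad \Lambda\le e^{O(\ell)}.$$
Our goal is time $\mathrm{poly}(L)\,2^{\Lambda^{O(1)}}$.

Call a node $i\ge2$ *low* if $p_i<\gamma/2$, *high* if $p_i>1-\gamma/2$, and *middle* otherwise. Let $\mathcal M$ be the set of middle nodes in the head. Each has variance at least $\gamma/4$, so $|\mathcal M|\le N$.

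If a low or high node exists, then $\gamma>\gamma_0$, so $\theta\in[\gamma,1-\gamma]$. Hence low nodes have $\mathbb EY_i\le-\gamma/2$, and high nodes have $\mathbb EY_i\ge\gamma/2$. Since $e^{-\gamma^2B/2}\le\varepsilon$, Hoeffding's inequality has two consequences.

First, if there are at least $B$ high nodes, equal weights on them give $F\ge1-\varepsilon$, and we are done. So assume there are fewer than $B$.

Second, we have a **deletion rule**. Suppose the weights $b$ on some set of low nodes satisfy $\|b\|_1\ge B\|b\|_\infty$. Then $\Pr[b\cdot Y>0]\le\varepsilon$, so setting them to zero loses at most $\varepsilon$.

### 5.1 The middle weights have few generators

For $g\in\mathbb R^K$ let
$$C^+(g)=\{g\cdot\sigma:\sigma\in\{-1,0,1\}^K\}\cap[0,\infty).$$

**Lemma 8.** For every $w\in[0,1]^{\mathcal M}$ there are $g\in[0,1]^K$ and $w'\in C^+(g)^{\mathcal M}$ such that
$$d_K\Big(\sum_{i\in\mathcal M}w_iY_i,\ \sum_{i\in\mathcal M}w_i'Y_i\Big)\le3\varepsilon.$$

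*Proof.* Assume $\mathcal M\ne\emptyset$, and let $S$ be the first sum. Start with $C_0=\{0\}$. For $j=1,\dots,K$, let $g_j$ be a weight farthest from $C_{j-1}$, at distance $\rho_j$, and set $C_j=C_{j-1}+\{-g_j,0,g_j\}$.

The $\rho_j$ are nonincreasing, and every weight is within $\rho=\rho_K$ of $C_K$. Let $w_i'$ be a point of $C_K$ nearest to $w_i$. It is nonnegative because $0\in C_K$. If $\rho=0$ we are done.

Otherwise the $g_j$ are weights of distinct nodes. Their subset sums are pairwise at least $\rho$ apart, as one sees from the largest index at which two subsets differ. Therefore
$$Q(S,\rho/2)\le(1-\gamma/2)^K\le\varepsilon/N.$$
Replacing $w$ by $w'$ changes the sum by at most $N\rho$. So the distance is at most $Q(S,N\rho)\le(1+2N)\varepsilon/N\le3\varepsilon$. ∎

### 5.2 Few low nodes are needed

Suppose in this subsection that the head contains a low node. Then every node that is not low lies in the head.

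**Lemma 9.** There is $k_1=\Lambda^{O(1)}$, depending only on $\varepsilon$ and $\gamma$, with the following property. Let $w\ge0$ have $w_1=1$, middle weights in some $C^+(g)$, and nonincreasing low weights. Then, losing at most $3\varepsilon$, one can set a suffix of the low weights to zero so that only the first $k_1$ of them can be nonzero.

*Proof.* Number the low nodes $1,2,\dots$ in order, with weights $b_i$ and probabilities $\pi_i$. Extend both sequences by zeros, and put $R_i=\sum_{i'\ge i}b_{i'}$.

*Step 1: geometric decay.* Delete the suffix starting at the first $i$ with $R_i\ge Bb_i$. This loses at most $\varepsilon$. From now on all notation refers to the resulting vector. For every $i$ we have $R_i\le Bb_i$, and hence $R_{i+1}\le(1-1/B)R_i$.

Put $B'=B+\lceil B\log(2B)\rceil$ and $I_i=(b_{i+B-1},R_i]$. Then
$$R_{i+B'}\le R_{i+B-1}/(2B)\le b_{i+B-1}/2.\tag{4}$$
So, if $i'\ge i+B'$, every point of $I_i$ is more than twice every point of $I_{i'}$. In particular, any real number lies in at most $B'$ of these intervals.

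Define the *deficit* $\delta_i$ as $\theta\|w\|_1$ minus the total weight of all alive nodes, of any kind, that precede low node $i$.

*Step 2: it suffices to find $j\le\Lambda^{O(1)}$ with*
$$\Pr[\delta_j\in I_j]\le\varepsilon.\tag{5}$$
Given such a $j$, lower all of $b_j,\dots,b_{j+B-1}$ to $b_{j+B-1}$. This does not increase the threshold $\theta\|w\|_1$.

A previously successful outcome has $\delta_j\le R_j$. If also $\delta_j\notin I_j$, then $\delta_j\le b_{j+B-1}$. If one of the $B$ lowered nodes is alive, it still covers this deficit. If none is alive, the total alive weight is unchanged. So the loss is at most $\varepsilon$.

The suffix starting at $j$ now satisfies the deletion rule. Deleting it loses at most another $\varepsilon$ and proves the lemma.

To find $j$, put $\pi=1/(B'\Lambda)$, $h=\lceil\ell/\pi\rceil$ and $k_0=hB'=\Lambda^{O(1)}$. If $b_{k_0+1}=0$, then $I_{k_0+1}$ is empty and $j=k_0+1$ works. Assume $b_{k_0+1}>0$.

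*Step 3: the case $\pi_{k_0}\ge\pi$.* Take $j=k_0+1$. Condition on all nodes except the $h$ low nodes $1,1+B',\dots,1+(h-1)B'$. If two outcomes of these nodes first differ at $i$, then by (4) their values of $\delta_j$ differ by at least
$$b_i-(R_{i+B'}-R_j)>R_j.$$
So at most one outcome has $\delta_j\in I_j\subseteq(0,R_j]$. Its probability is at most $(1-\pi)^h\le\varepsilon$.

*Step 4: the case $\pi_{k_0}<\pi$.* We choose $j$ so that $\delta_j\in I_j$ requires a long chain of unlikely events.

Let $J_0=[k_0]$. Given $J_a$, let $\mathcal D_a$ be the set of numbers $\theta\|w\|_1-\sum_{i\in A}w_i$, where $A$ ranges over node sets whose low members all lie in $J_a$. Define
$$J_{a+1}=J_a\cup\{i:I_i\cap\mathcal D_a\ne\emptyset\}.$$
Let $r=\lceil\sqrt{\ell/\lambda}\rceil$. We claim that $|J_r|\le\Lambda^{O(1)}$.

Every element of $\mathcal D_a$ is an integer combination of at most $q_a=|J_a|+K+B+2$ fixed reals, with coefficients bounded by $N$ in absolute value. These reals are the threshold, $w_1$, the high weights, the coordinates of $g$, and the low weights indexed by $J_a$.

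Suppose $\mathcal D_a$ meets $z$ intervals whose indices are congruent modulo $B'$. Choose a point of $\mathcal D_a$ in each. By (4), these points have distinct subset sums. Hence $2^z\le(2zN+1)^{q_a}$, which gives $z=O(q_a\log(Nq_a))$. Summing over residues,
$$q_{a+1}=O\big(B'q_a\log(Nq_a)\big).$$
As long as $\log(Nq_a)\le\ell^2$, each step multiplies $q_a$ by at most $e^{O(\lambda)}$. For $a\le r$, induction then gives $q_a\le q_0e^{O(r\lambda)}=\Lambda^{O(1)}$. This bound implies $\log(Nq_a)=O(\ell)\le\ell^2$, which sustains the induction. The claim follows.

Let $j$ be the least positive integer outside $J_r$, so $k_0<j\le\Lambda^{O(1)}$. Consider an outcome with $\delta_j\in I_j$. Let $i_1<\dots<i_t$ be its alive low nodes strictly between $k_0$ and $j$. Each such node $i$ satisfies
$$b_i<b_i+\delta_j\le\delta_i\le\delta_j+R_i-R_j\le R_i,$$
so $\delta_i\in I_i$. Set $i_{t+1}=j$. By induction on $a\le t+1$, we get $\delta_{i_a}\in\mathcal D_{a-1}$ and hence $i_a\in J_a$. Since $j\notin J_r$, this forces $t\ge r$.

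Now condition on the first $k_0$ low nodes and on all nodes that are not low. Then $\delta_{i_a}$ is determined by $i_1,\dots,i_{a-1}$, and it lies in at most $B'$ intervals. So there are at most $(B')^r$ possible sequences $(i_1,\dots,i_r)$. Each is entirely alive with probability at most $\pi^r$. Therefore
$$\Pr[\delta_j\in I_j]\le(B'\pi)^r=\Lambda^{-r}\le e^{-\ell}\le\varepsilon.$$
This proves (5). ∎

### 5.3 There are few essentially different middle sums

**Lemma 10.** Fix $g\in\mathbb R^K$ and $G\subseteq\mathcal M$. Consider a family of sums $\sum_{i\in G}w_iY_i$, with all $w_i\in C^+(g)$, whose pairwise $d_K$-distances exceed $\varepsilon/N$. Then the family has at most $2^{\Lambda^{O(1)}}$ members.

*Proof.* We reduce to integer weights and then describe each sum approximately by a signature of $\Lambda^{O(1)}$ bits.

*Integer weights.* For each member write $w_i=g\cdot\sigma_i$ with $\sigma_i\in\{-1,0,1\}^K$. At the cost of a factor $(2N+1)^K$, assume that $\sum_i\sigma_i$ is the same for all members. Then $\sum_iw_i$ is also the same, so we may replace $Y$ by $X$.

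For integer vectors $y\in[-2N,2N]^K$, impose the constraint $h\cdot y\ge1$ if $g\cdot y>0$, and $h\cdot y=0$ if $g\cdot y=0$. A multiple of $g$ solves this system. The system has full column rank, so it has a vertex. Clearing denominators by Cramer's rule gives an integer solution $h$ with $\|h\|_\infty\le(2NK)^K$.

Replacing $g$ by $h$ relabels the possible values of the sums in an order-preserving way, so it preserves $d_K$. We now have integer weights $b_i=h\cdot\sigma_i$. All sums lie in $(-M/2,M/2)$, where $M=(2NK)^{K+1}+1$ and $\log M=e^{O(\lambda)}$.

Write $e(t)=e^{2\pi\mathrm it}$, and for $\xi\in\mathbb Z_M$ put
$$\phi_b(\xi)=\prod_{i\in G}\big(1-p_i+p_ie(b_i\xi/M)\big).$$
The Fourier coefficients of the indicator of an interval in $\mathbb Z_M$ have absolute sum $O(\log M)$. Hence
$$d_K(b\cdot X,b'\cdot X)\le O(\log M)\,\|\phi_b-\phi_{b'}\|_\infty.\tag{6}$$
Let $\eta=c\varepsilon/(N\log M)$ for a small constant $c>0$. Note that $\log(1/\eta)=O(\ell)$.

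*The large Fourier coefficients.* Let $\Gamma_b=\{\xi:|\phi_b(\xi)|\ge\eta\}$. Choose a maximal subset $\{\xi_1,\dots,\xi_d\}$ of $\Gamma_b$ whose subset sums are distinct in $\mathbb Z_M$. Then $d\le\log_2M$. By maximality, every element of $\Gamma_b$ has the form
$$\xi=\sum_j\alpha_j\xi_j,\qquad\alpha\in\{-1,0,1\}^d.\tag{7}$$

Let $t_{ij}\in[-1/2,1/2)$ be congruent to $b_i\xi_j/M$ modulo $1$, and put $t_i=(t_{i1},\dots,t_{id})$. For a middle node and $|t|\le1/2$,
$$|1-p_i+p_ie(t)|\le e^{-8v_it^2}\le e^{-2\gamma t^2}.$$
Thus $\sum_it_{ij}^2\le\log(1/\eta)/(2\gamma)$ for each $j$. By Cauchy–Schwarz, $\sum_i\|t_i\|_1^2\le d^2\log(1/\eta)/(2\gamma)$. So the exceptional set
$$I=\{i\in G:\|t_i\|_1>1/(40\Lambda)\}$$
has size at most $\Lambda^{O(1)}$.

*The other coordinates.* On the complex disc $|t|\le1/20$, the function $\log(1-p_i+p_ie(t))$ is analytic and has modulus at most $1$. Its Taylor series $\sum_{k\ge1}c_{ik}t^k$ therefore has $|c_{ik}|\le20^k$. Put
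$$r=\Big\lceil\frac{\log(N/\eta)}{\log\Lambda}\Big\rceil=O(\sqrt{\ell/\lambda}),\qquad P_b(\alpha)=\sum_{i\in G\setminus I}\sum_{k=1}^rc_{ik}(\alpha\cdot t_i)^k.$$
For $\xi$ as in (7), the total truncation error is at most $N\sum_{k>r}(2\Lambda)^{-k}\le\eta$. Hence
$$\phi_b(\xi)=e^{P_b(\alpha)+O(\eta)}\prod_{i\in I}\big(1-p_i+p_ie(b_i\xi/M)\big).\tag{8}$$
There are at most $(d+1)^r=\Lambda^{O(1)}$ monomials of degree at most $r$ in $d$ variables. Each coefficient of $P_b$ has modulus at most $N$.

*The signature.* Record the following data:

- the frequencies $\xi_1,\dots,\xi_d$;
- the set $I$ and the weights $b_i$ for $i\in I$;
- the real and imaginary parts of the coefficients of $P_b$, rounded to multiples of $\eta/(d+1)^r$.

This takes $\Lambda^{O(1)}$ bits. Suppose $b$ and $b'$ have the same signature. At frequencies of the form (7), equation (8) gives $\phi_{b'}=\phi_be^{O(\eta)}$, and $|\phi_b|\le1$. At all other frequencies, both transforms have modulus below $\eta$. So $\|\phi_b-\phi_{b'}\|_\infty=O(\eta)$.

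For small enough $c$, (6) now bounds their distance by $\varepsilon/N$. Distinct members of the family therefore have distinct signatures. ∎

### 5.4 The algorithm

If the head contains no low node, let $\mathcal W$ be the set of its high nodes, and take $\mathcal U$ from Lemma 5. Otherwise, let $\mathcal W$ consist of all high nodes and the first $k_1$ low nodes, and take $\mathcal U=\{0\}$.

In either case, some vector of value at least $\mathrm{opt}-O(\varepsilon)$ has the form
$$w_1=1,\qquad w_i=z_i\ \ (i\in\mathcal W),\qquad w_i=g\cdot\sigma_i\ge0\ \ (i\in\mathcal M),\qquad w_i=su_i\ \text{ otherwise}.\tag{9}$$
Here $u\in\mathcal U$, $\sigma_i\in\{-1,0,1\}^K$, and $(z,g,s)\in[0,1]^q$ with $q=|\mathcal W|+K+1=\Lambda^{O(1)}$. In the first case this follows from Lemmas 5 and 8. In the second, apply Lemmas 8 and 9 to a sorted optimum.

**Step 1: list the continuous parameters.** Enumerate $u\in\mathcal U$. Let $\tilde Z$ be the $\lceil1/\varepsilon\rceil$-quantization of $u\cdot Y$. Using $\tilde Z$ in place of $u\cdot Y$ changes the success probability of any vector (9) by at most $\varepsilon$.

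Apply Lemma 3, in the variables $(z,g,s)$, to the functions $g\cdot\sigma$ for $\sigma\in\{-1,0,1\}^K$, together with all functions
$$(x_1-\theta)+\sum_{i\in\mathcal W}z_i(x_i-\theta)+g\cdot(y-\theta y')+s\zeta.$$
Here the $x_i$ are bits, $y,y'\in[-N,N]^K$ are integer vectors, and $\zeta$ is a value of $\tilde Z$. There are $2^{\Lambda^{O(1)}}$ functions, so the list has $2^{\Lambda^{O(1)}}$ points.

Whatever the unknown $\sigma_i$ are, each outcome corresponds to one of these functions, with $y=\sum_i\sigma_iX_i$ and $y'=\sum_i\sigma_i$. So some listed point, used with the same $\sigma_i$, keeps the weights nonnegative and preserves every successful outcome of the quantized problem. Passing to this point loses at most $2\varepsilon$.

**Step 2: list the middle weights.** For each listed $(z,g,s)$, process the nodes of $\mathcal M$ one at a time, maintaining a list of partial weight vectors. At each node, extend every current vector by every element of $C^+(g)$. Then greedily keep a maximal subfamily whose partial sums $\sum_iw_iY_i$ have pairwise $d_K$-distances greater than $\varepsilon/N$.

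By induction, after $t$ nodes every vector in $C^+(g)^t$ has its sum within $t\varepsilon/N$ of a retained sum. So the final list represents every choice of middle weights from $C^+(g)$ to within $\varepsilon$.

By Lemma 10, every list has size at most $2^{\Lambda^{O(1)}}$. Each sum takes at most $(2N+1)^K$ values, and all numbers involved have $\mathrm{poly}(L,\Lambda)$ bits. Thus the laws and their distances can be computed exactly within the time bound.

**Step 3: choose the best candidate.** For each resulting vector (9), the sum $w\cdot Y$ splits into three independent parts. They take at most $2^{|\mathcal W|+1}$, $(2N+1)^K$ and $n^2+1$ values respectively. Compute $F(w)$ exactly by convolution, and output the best vector, normalized.

Its value is at least $\mathrm{opt}-O(\varepsilon)$, and the total time is $\mathrm{poly}(L)\,2^{\Lambda^{O(1)}}$. With Lemma 4, this proves Theorem 1(b). ∎

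## 6. Exact computation: proof of Theorem 2

Let $a_1,\dots,a_n$ be positive integers with odd sum $A\ge3$. Put $\kappa(a)=\mathbb E|a\cdot\sigma|$ for uniform $\sigma\in\{-1,1\}^n$. Consider the instance
$$\tau=2^{-n-3}A^{-2},\qquad p_i=\frac{1+\tau a_i}2,\qquad\theta=\frac12+\frac1{2A}.$$
Both $\theta$ and the $p_i$ lie in $[1/2,2/3]$.

Identify an outcome $x$ with $\sigma=2x-\mathbf 1$. Its probability is $2^{-n}\prod_i(1+\tau a_i\sigma_i)$. This differs by at most $2^{-n}\tau^2A^2$ from the positive number $\tilde P(\sigma)=2^{-n}(1+\tau a\cdot\sigma)$.

Since $\theta>1/2$, a feasible allocation succeeds on at most one outcome from each pair $\{\sigma,-\sigma\}$. Since $A$ is odd, $a\cdot\sigma$ is never zero, and the allocation $a/A$ succeeds exactly when $a\cdot\sigma>0$. It thus selects the outcome of larger $\tilde P$-mass from every pair. Consequently,
$$\Big|\mathrm{opt}-\frac12-\frac\tau2\kappa(a)\Big|\le\tau^2A^2.$$
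So $\mathrm{opt}$ determines $\kappa(a)$ to within $2^{-n-2}$. As $\kappa(a)$ is a multiple of $2^{-n}$, it determines $\kappa(a)$ exactly.

We finish as in the hardness proof for the Khintchine constant by Gopalan, Nisan and Roughgarden [15]. For a vector $c$ of positive integers, computing $\Pr[c\cdot\sigma=0]$ is the #P-hard problem #Partition. The vectors $(4c,1)$ and $(4c,3)$ have odd sums, and $\kappa(4c,b)=\mathbb E\max(4|c\cdot\sigma|,b)$. Hence
$$\kappa(4c,3)-\kappa(4c,1)=2\Pr[c\cdot\sigma=0].$$
Two exact computations of $\mathrm{opt}$ therefore solve #Partition. ∎
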